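\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\tO}{\tilde O}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\ov}{\mathrm{ov}}

\begin{document}
\title[The critical window in random hypergraphs]{The critical window for high-order components in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $j$-tuple-connected components of the random $k$-uniform hypergraph, for all $2\le j<k$, at every distance $\eps=o(1)$ from the phase transition. We show that the critical window has relative width $n^{-j/3}$ and that inside it the component sizes converge to Aldous's limit. Outside the window we determine the asymptotic size of the $i$th largest component for every fixed $i$, and we prove that the size of the giant component is asymptotically normal.

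The centre of the window differs from the branching process threshold by a relative amount of order $1/n$, whose leading term we compute. As a consequence, the conjectures of Cooley, Kang and Person and of Cooley, Kang and Koch on the critical window are true for $j\le3$ and false for every $j\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase transition in random graphs}
Erd\H{o}s and R\'enyi~\cite{ER} discovered that a giant component appears in $G(n,p)$ around $p=1/n$. Write $p=(1+\eps)/n$ with $\eps\to0$. By work of Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc}, the largest component has about $2\eps^{-2}\log(|\eps|^3n)$ vertices when $\eps^3n\to-\infty$. When $\eps^3n\to\infty$ it has about $2\eps n$ vertices, and the first formula describes the second largest component. In the remaining range, the \emph{critical window}, Aldous~\cite{Ald} found the limiting law of the component sizes. For a standard Brownian motion $B$ and $\kappa\in\mathbb R$ put
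\[
B^\kappa(s):=B(s)+\kappa s-s^2/2,
\]
and let $\gamma^\kappa_1\ge\gamma^\kappa_2\ge\cdots$ be the lengths of the excursions of $B^\kappa$ above its running minimum. If $\eps n^{1/3}\to\kappa$, then the ordered component sizes divided by $n^{2/3}$ converge in distribution to $(\gamma^\kappa_i)_{i\ge1}$ in $\ell^2$.

\subsection{Phase transition in random hypergraphs}
In $H^k(n,p)$ each $k$-subset of $[n]$ is an edge with probability $p$, independently. Fix $1\le j<k$ and call two $j$-sets adjacent if some edge contains both. The classes of the resulting equivalence relation are the \emph{$j$-tuple-connected components}, or simply \emph{components}. Let $\cL_i$ be the number of $j$-sets in the $i$th largest one. Throughout,
\[
d:=k-j,\qquad c:=\binom kj-1,\qquad N:=\binom nj,\qquad D:=\binom{n-j}{d},\qquad \hat p:=\frac1{cD}.
\]
We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''.

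For $j=1$ the threshold is due to Schmidt-Pruzan and Shamir~\cite{SPS}. Bollob\'as and Riordan~\cite{BR} obtained Aldous's limit inside the window and a central limit theorem everywhere above it. For general $j$, Cooley, Kang and Person proved the following; see also Lu and Peng~\cite{LP} for constant $\eps$.

\begin{theorem}[\cite{CKP}]\label{thm:CKP}
Let $p_{k,j}:=d!\,n^{-d}/c$, let $0<\eps=\eps(n)<1$ and fix $\zeta>0$. If $p=(1-\eps)p_{k,j}$, then a.a.s.\ $\cL_1=O(\eps^{-2}\log n)$. If $p=(1+\eps)p_{k,j}$ and $\eps\gg n^{\zeta-1}+n^{-j/3}$, then a.a.s.\ $\cL_1=\Omega(\eps n^j)$.
\end{theorem}

They conjectured that $\eps^3n^j\to\infty$ alone guarantees a unique largest component of size $\Omega(\eps n^j)$. Cooley, Kang and Koch~\cite{CKK18,CKK19} showed that a.a.s.\ $\cL_1=(2+o(1))\eps N/c$ and $\cL_2=o(\eps N)$ for $p=(1+\eps)/(c\binom nd)$, provided that $\eps\to0$, $\eps^3n^j\to\infty$ and $\eps^2n^{1-\zeta}\to\infty$. In~\cite{CKK19} they conjectured that the last condition can be dropped, and that for $\eps=O(n^{-j/3})$ the largest components have size of order $n^{2j/3}$. They also asked for the limiting distribution of the size of the giant. On the subcritical side, Cooley, Fang, Del Giudice and Kang~\cite{CFDK} gave a formula for $\cL_i$ at $p=(1-\eps)\hat p$, including a second order term, under the conditions $\eps^4n^j\to\infty$ and $\eps^2n^{d}/\log n\to\infty$ (see Remark~\ref{rem:CFDK}).

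\subsection{Intuition: where is the window centred?}
A $j$-set lies in $pD$ edges on average, and each of them leads to $c$ further $j$-sets. The corresponding branching process is critical at $\hat p$. For $j\ge2$, however, a $j$-set typically shares $j-1$ vertices with some of its close relatives in this process, and so it closes a short cycle with probability of order $1/n$. This loss occurs at every step, however little has been explored. It should therefore move the critical point by a relative amount of order $1/n$, which for $j\ge4$ exceeds the expected width $n^{-j/3}$ of the window.

Our main theorem says that once the centre is corrected, the behaviour known for graphs holds with no further condition on $\eps$.

\begin{theorem}\label{thm:main}
Let $2\le j<k$ and $m:=\lfloor j/3\rfloor$. There are constants $a_1,\dots,a_m$, depending only on $k$ and $j$, with the following property. Put
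\[
p_c:=\Bigl(1+\frac{a_1}{n}+\dots+\frac{a_m}{n^m}\Bigr)\hat p,
\]
and let $p=(1+\eps)p_c$, where $\eps=\eps(n)\to0$.
\begin{enumerate}
\item[(i)] If $\eps^3N\to-\infty$, then for every fixed $i\ge1$, a.a.s.
\[
\cL_i=(2c+o(1))\,\eps^{-2}\log(|\eps|^3N).
\]
\item[(ii)] If $\eps(N/c^2)^{1/3}\to\kappa\in\mathbb R$, then $c^{1/3}N^{-2/3}(\cL_i)_{i\ge1}$ converges in distribution to $(\gamma_i^\kappa)_{i\ge1}$ in $\ell^2$.
\item[(iii)] If $\eps^3N\to\infty$, then for every fixed $i\ge2$, a.a.s.
\[
\cL_1=(2+o(1))\,\eps N/c\qquad\text{and}\qquad \cL_i=(2c+o(1))\,\eps^{-2}\log(\eps^3N).
\]
Moreover, $(\cL_1-\operatorname{median}(\cL_1))/\sqrt{2N/\eps}$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{theorem}

We also compute the first coefficient, which makes $p_c$ explicit for $j\le5$.

\begin{theorem}\label{thm:a1}
Let $j\ge3$ and $\mu:=d/c<1$. Then
\begin{equation}\label{eq:a1}
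a_1=j\mu\binom k{j+1}+\frac{jc}2\sum_{t\ge2}(ct+2)\mu^{t+1}+\mathbf 1_{\{d\ge2\}}\frac{j(2c+1-j)\mu^2}{2(j+1)}>0.
\end{equation}
\end{theorem}

For example, $a_1=j(4j-3)/(2(j-1)^2)$ when $k=j+1$.

\begin{corollary}
The above conjectures from~\cite{CKP} and~\cite{CKK19} hold for $j\le3$ and fail for all $k>j\ge4$.
\end{corollary}

\begin{proof}
The case $j=1$ is known. For $j\ge2$, both $p_{k,j}$ and $1/(c\binom nd)$ are smaller than $p_c$ by a factor $1-\Theta(1/n)$. If $j\le3$, then $1/n=O(N^{-1/3})$ and Theorem~\ref{thm:main} gives the conjectures, with orders of magnitude inside the window understood in probability. If $j\ge4$, take $\eps=n^{-5/4}$ in either conjecture. Then $\eps^3n^j\to\infty$, but Theorem~\ref{thm:main}(i) gives a.a.s.\ $\cL_1=\Theta(n^2\log n)=o(\eps n^j)$.
\end{proof}

\begin{remark}\label{rem:CFDK}
When $j\ge5$ and $d\ge3$, the hypotheses in the arXiv version of~\cite{CFDK} allow $\eps=O(1/n)$. In that part of the range, the lower bound stated there is incompatible with Theorems~\ref{thm:main} and~\ref{thm:a1}, because it is centred at $\hat p$. We use no result from~\cite{CFDK}.
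\end{remark}

\subsection{Ideas from percolation}
In the usual exploration process~\cite{Ald,NP,BR}, short cycles perturb the drift by about $1/n$, which may be far more than $\eps$. We therefore start from a slightly subcritical hypergraph with expected component size $\chi$, sprinkle the remaining edges, and discover one whole subcritical component at a time. The short cycles are then absorbed into $\chi$, and the perturbation drops to about $1/(n\chi)$. The main new ingredient is a \emph{depletion lemma} (Lemma~\ref{lem:depletion}), which determines how $\chi$ changes when the discovered $j$-sets are deleted.

Several ideas come from earlier work. Lemma~\ref{lem:degree} is a version of the bounded degree lemma of~\cite{CKP} (see also~\cite{CKK19}) and uses the same case distinction. Differential inequalities for $\chi$ go back to Aizenman and Newman~\cite{AN}, and locating the window of a finite graph through $\chi$ to Borgs et al.~\cite{BCHSS}. Critical components are assembled from barely subcritical ones in~\cite{BBSW,BBN}, by way of the multiplicative coalescent. The alternating sum in Section~\ref{sec:pc} is in the spirit of the lace expansion~\cite{HS}, which has given expansions of the critical point for the hypercube~\cite{vdHS} and for Hamming graphs~\cite{FHHH}.

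Sections~\ref{sec:search}--\ref{sec:after} prove Theorem~\ref{thm:main} with $p_c$ replaced by an implicitly defined value $\lambda_c\hat p$. Section~\ref{sec:pc} identifies $\lambda_c$.

\section{Search processes in random hypergraphs}\label{sec:search}

\subsection{Notation}
From now on $2\le j<k$ are fixed and $n$ is large. Error terms are deterministic, and uniform over all sets and histories satisfying the stated hypotheses. The symbol $\tO$ hides a power of $\log n$, and $\delta:=n^{-1}\log^2n$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Such failures can be ignored in expectations of polynomially bounded variables.

We call $j$-sets \emph{sites}. A $k$-set $K$ contains a set $\partial K$ of $c+1$ sites, and it \emph{touches} a set $S$ of sites if $\partial K\cap S\ne\emptyset$. Let $\cC^S(W)$ be the set of sites that can be reached from $W\setminus S$ along edges not touching $S$, and put
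\[
\cC(W):=\cC^\emptyset(W),\qquad h(W,S):=\EE|\cC^S(W)|.
\]
We omit braces around single sites. We often use the following fact: given $\cC^S(W)=A$ and the states of the $k$-sets touching $A\cup S$, all other $k$-sets keep their original distribution.

For functions on pairs of sites we write $F(x,S):=\sum_{y\in S}F(x,y)$, and $*$ denotes the matrix product. Let $g(x,y):=n^{-|x\setminus y|}$. For $x\ne y$ let $cD\,P(x,y)$ be the number of $k$-sets containing $x\cup y$, and let $P(x,x):=0$. Then $P$ is a symmetric stochastic matrix, and
\begin{equation}\label{eq:g}
P=O(g),\qquad \sum_yg(x,y)=O(1),\qquad g*g=O(g).
\end{equation}
For the last bound, note that there are $O(n^i)$ sites $z$ with $i$ vertices outside $x\cup y$, and each satisfies $|z\setminus x|+|y\setminus z|\ge i+|y\setminus x|$.

\subsection{Bounded degrees}
Let $\deg_L(S)$ be the number of sites of $S$ that contain the vertex set $L$. We call $S$ \emph{spread} if
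\[
\deg_L(S)\le C_0\bigl(|S|n^{-|L|}+\log^2n\bigr)\qquad\text{whenever }|L|<j.
\]
The large constant $C_0$ affects only implied constants, so we may also treat a union of two spread sets as spread. Summing over $L\subsetneq y$ shows that for spread $S$ and any site $y$,
\begin{equation}\label{eq:spread}
g(y,S\setminus y)=O(|S|/N+\delta),\qquad P(y,S)=O(|S|/N+\delta).
\end{equation}

Fix $\lambda_0\in(1,2)$ with $\rho:=\lambda_0\bigl(\binom{k-1}{j-1}-1\bigr)/c<1$. A \emph{search} begins with at most $c$ discovered sites and performs finitely many operations of two kinds. In a \emph{query}, it chooses a discovered site $x$ and a $k$-set $K\supset x$, and with some probability determined by the past all sites of $K$ become discovered. For each $K$ these probabilities must add up to at most $\lambda_0\hat p$. In a \emph{new start}, a uniformly random undiscovered site becomes discovered.

\begin{lemma}\label{lem:degree}
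W.o.p.\ the discovered set of a search is spread at all times. If there are no new starts, the final set $S$ satisfies $\EE\deg_L(S)=O(1+n^{-|L|}\EE|S|)$ for $|L|<j$.
\end{lemma}

\begin{proof}
Sets of more than $N/2$ sites are spread, so we may assume that no new start is made beyond this size. Let $S_t$ be the discovered set after $t$ operations, fix $L$ with $1\le\ell:=|L|<j$, and let $V_t$ be the sum of the conditional means of the first $t$ increments of $\deg_L(S_t)$.

All queries from a site $x\supset L$ together contribute at most $D\lambda_0\hat p\bigl(\binom{k-\ell}{j-\ell}-1\bigr)\le\rho$ to $V_t$. If $x\cap L=I\ne L$, then $O(n^{d-\ell+|I|})$ $k$-sets contain $x\cup L$, so the queries from $x$ contribute $O(n^{|I|-\ell})$. Each of the at most $|S_t|=\deg_\emptyset(S_t)$ new starts contributes $O(n^{-\ell})$. Hence
\begin{equation}\label{eq:comp}
V_t\le\rho\deg_L(S_t)+O\Bigl(\sum_{I\subsetneq L}n^{|I|-\ell}\deg_I(S_t)\Bigr).
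\end{equation}
Taking expectations and using induction on $\ell$ gives the second claim.

The increments lie in $[0,c]$. Choose a constant $\theta>0$ such that $e^{\theta u}\le1+\theta\rho^{-1/2}u$ on $[0,c]$. Then $\exp(\theta\deg_L(S_t)-\theta\rho^{-1/2}V_t)$ is a supermartingale. By the maximal inequality and a union bound, w.o.p.\ $\deg_L(S_t)\le\rho^{-1/2}V_t+\log^2n$ for all $t$ and $L$. Since $\rho^{1/2}<1$, the first claim follows from~\eqref{eq:comp} by induction on $\ell$.
\end{proof}

\subsection{Martingales}
We need the following case of the martingale functional central limit theorem (see e.g.~\cite{Hel}).

\begin{theorem}\label{thm:fclt}
For each $n$ let $(Y_t)$ be adapted to $(\cF_t)$, and let $r=r(n)\to\infty$. Suppose that for each constant $b$, a.a.s.\ for all $t\le br$, we have $\operatorname{Var}(Y_t\mid\cF_{t-1})=c+o(1)$ and $\EE(|Y_t|^3\mid\cF_{t-1})=o(r^{1/2})$. Then $(cr)^{-1/2}\sum_{t\le sr}(Y_t-\EE(Y_t\mid\cF_{t-1}))$ converges in distribution to $B(s)$, uniformly on compact intervals.
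\end{theorem}

Let $A=\cC(W)$ in $H^k(n,q)$, for any $q$ and $W$. Reveal $A$ by querying, one at a time and according to a fixed rule, the $k$-sets that touch the discovered set. Call these $K_1,\dots,K_Q$, so that $Q\le D|A|$, and let $\beta_t$ indicate that $K_t$ is an edge. Let $A_K$ be the set $\cC(W)$ after deletion of $K$. Put $\Gamma_K:=h(\partial K,A_K)$ if $K$ touches $A_K$, and $\Gamma_K:=0$ otherwise.

\begin{lemma}\label{lem:doob}
With $\Delta_t:=\EE(\Gamma_{K_t}\mid\beta_1,\dots,\beta_{t-1})$ we have
\[
|A|-\EE|A|=\sum_{t\le Q}(\beta_t-q)\Delta_t,\qquad \frac{\mathrm d}{\mathrm dq}\EE|A|=\EE\sum_K\Gamma_K=\EE\sum_{t\le Q}\Delta_t.
\]
\end{lemma}

\begin{proof}
A $k$-set $K$ is queried exactly when it touches $A_K$. Turning such a $K$ from a non-edge into an edge enlarges $A$ by $\cC^{A_K}(\partial K)$. Given $A_K$ and the states of the $k$-sets touching it, this gain has mean $\Gamma_K$, and these data determine all queries made before $K$. Changing any other $K$ has no effect. Thus the first formula lists the increments of the Doob martingale of $|A|$, and the second is Russo's formula.
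\end{proof}

\section{Slightly subcritical components}\label{sec:sub}

In this section we work in $H^k(n,q)$ with $q=\lambda\hat p$. Put
\[
\chi=\chi(\lambda):=\EE|\cC(x)|,\qquad \tau(x,y):=\Pr(y\in\cC(x)),\qquad G:=\tau*P.
\]
We assume throughout that $\lambda\le\lambda_0$ and $\chi\le\chi_*:=n^{(j-1)/3}$, so that $\chi^3/N=O(1/n)$. We also write $\hat\tau:=g+\chi/N$ and $\alpha=\alpha(S):=\chi|S|/N$.

\subsection{Connection probabilities}
Let $x\ne y$ and $L=x\cap y$. By symmetry, $\binom{n-j}{j-|L|}\tau(x,y)\le\EE\deg_L(\cC(x))$. So Lemma~\ref{lem:degree} and~\eqref{eq:g} give
\begin{equation}\label{eq:tau}
\tau=O(\hat\tau),\qquad G=O(\hat\tau),\qquad (\hat\tau*\hat\tau)(x,y)=O(1/n)\ \text{ for }x\ne y.
\end{equation}
Since $P$ vanishes on the diagonal, $G(x,y)=O(1/n)$ holds even for $x=y$.

\begin{lemma}\label{lem:average}
Suppose that $0\le F=O(\hat\tau)$ and that $F(x,y)$ depends only on $|x\cap y|$. Let $\|F\|:=\sum_yF(x,y)$. For every spread set $S$ and every site $y$,
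\[
F(y,S\setminus y)=\|F\|\,|S|/N+O(\alpha/\chi+\alpha/n+\delta).
\]
In particular, $G(y,S)=\alpha+O(\alpha/\chi+\alpha/n+\delta)$.
\end{lemma}

\begin{proof}
Let $f=O(\chi/N)$ be the value of $F$ on disjoint pairs. Only $O(N/n)$ sites intersect $y$, so $fN=\|F\|+O(1+\chi/n)$. Only $O(|S|/n+\log^2n)$ of them lie in $S$, so
\[
F(y,S\setminus y)=f|S|+O\Bigl(g(y,S\setminus y)+\frac\chi N\bigl(|S|/n+\log^2n\bigr)\Bigr).
\]
Now apply~\eqref{eq:spread}. For the last claim, note that $\|G\|=\chi$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $S\subseteq S'$ and $W=\{w_1,\dots,w_s\}$ be sets of sites, and let $W_{<i}:=\{w_1,\dots,w_{i-1}\}$.
\begin{enumerate}
\item[(a)] For $y\notin S'$ and every function $f\ge0$ on sites,
\[
\EE\sum_{z\in\cC^S(y)\setminus\cC^{S'}(y)}f(z)\le c\lambda\,G(y,S'\setminus S)\max_v(\tau*f)(v).
\]
\item[(b)] $0\le h(W,S)-h(W,S')=O\bigl(\chi\sum_{w\in W}\hat\tau(w,S'\setminus S)\bigr)$.
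\item[(c)] $h(W,S)=\sum_i\EE\,h\bigl(w_i,S\cup\cC^S(W_{<i})\bigr)$, and the $i$th summand equals $h(w_i,S)-O(s\chi/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on $A=\cC^{S'}(y)$. On a path from $y$ to $z\in\cC^S(y)\setminus A$ avoiding $S$, the last edge $K$ touching $A$ must touch $S'\setminus S$, and $z\in\cC^A(v)$ for one of the at most $c$ sites $v\in\partial K\setminus A$. The expected number of $k$-sets touching both $A$ and $S'\setminus S$ is at most $cD\,G(y,S'\setminus S)$. Each is an edge with conditional probability $q$, independently of the sets $\cC^A(v)$. This proves (a).

(b) It suffices to treat a single site $w$. Use (a) with $f=1$ if $w\notin S'$, and $\hat\tau(w,w)\ge1$ if $w\in S'\setminus S$.

(c) Reveal the sets $\cC^S(w_i)$ in turn to get the identity. By (b), the $i$th summand differs from $h(w_i,S)$ by $O(\chi\sum_{l<i}(\hat\tau*\tau)(w_i,w_l))$, and~\eqref{eq:tau} applies.
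\end{proof}

\subsection{Moments and the critical point}

\begin{lemma}\label{lem:moments}
The component $A=\cC(x)$ satisfies
\begin{enumerate}
\item[(a)] $\EE\exp(|A|/(8c\chi^2))\le1+1/\chi$; in particular, $\EE|A|^3=O(\chi^5)$ and w.o.p.\ $|A|\le\chi^2\log^2n$;
\item[(b)] $\chi'(\lambda)=(1+O(\delta))\chi^2$;
\item[(c)] $\operatorname{Var}|A|=(1+O(\delta))\lambda c\chi^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:doob}, noting that $\Gamma_K$ and $\Delta_t$ lie in $[0,c\chi]$.

(a) Let $\theta=1/(4c\chi^2)$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[
\EE\exp\bigl(\theta(|A|-\chi)-\theta^2qc^2\chi^2Q\bigr)\le1.
\]
Here $\theta^2qc^2\chi^2Q\le\theta^2\lambda c\chi^2|A|\le\theta|A|/2$. Hence $\EE e^{\theta|A|/2}\le e^{\theta\chi}\le1+1/\chi$.

(b) Call $K$ \emph{pendant} if $|\partial K\cap A|=1$. Such a $K$ is not an edge, so $A_K=A$. By (a) and Lemma~\ref{lem:degree}, w.o.p.\ $A$ is spread and $\alpha(A)=O(\delta)$. In that case $P(v,A)$ and $G(v,A)$ are $O(\delta)$ for all $v$. Each $v\in A$ lies in at least $D(1-cP(v,A))$ pendant sets. Together with Lemma~\ref{lem:delete}(a),(c), this shows that w.o.p.
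\begin{equation}\label{eq:pendant}
\text{there are $(1+O(\delta))D|A|$ pendant sets, each with $\Gamma_K=(1+O(\delta))c\chi$.}
\end{equation}
As at most $D|A|$ sets touch $A$, we get $\EE\sum_K\Gamma_K=(1+O(\delta))cD\chi^2$. This is (b).

(c) We have $\operatorname{Var}|A|=q(1-q)\EE\sum_t\Delta_t^2$, and $\EE\sum_t\Delta_t^2\le Dc^2\chi^3$. As in~\cite{OS}, the Cauchy--Schwarz inequality gives $\EE\sum_t\Delta_t^2\ge(\EE\sum_t\Delta_t)^2/\EE Q$, which is at least $(1-O(\delta))Dc^2\chi^3$.
\end{proof}

By (b), the function $1/\chi$ starts at $1$ and has derivative $-1+O(\delta)$ as long as $\lambda\le\lambda_0$ and $\chi\le\chi_*$. So $\chi(\lambda_*)=\chi_*$ for some $\lambda_*\le1+O(\delta)$. We define
\[
\lambda_c:=\lambda_*+1/\chi_*.
\]
Integrating from $\lambda$ to $\lambda_*$ yields
\begin{equation}\label{eq:chi}
\lambda_c-\lambda=\frac{1+O(\delta)}{\chi(\lambda)}\qquad(0\le\lambda\le\lambda_*).
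\end{equation}
In particular $\lambda_c=1+O(\delta)$, and $\lambda\to1$ whenever $\chi\to\infty$.

\subsection{The depletion lemma}

\begin{lemma}[Depletion lemma]\label{lem:depletion}
Suppose that $\chi\to\infty$ and that $S$ is spread with $\alpha=\alpha(S)=o(1)$. Then for every $y\notin S$,
\[
h(y,S)=\chi\bigl(1-c\alpha+o(\alpha)+O(\delta)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $o(\alpha)+O(\delta)$. Lemmas~\ref{lem:delete}(a) and~\ref{lem:average} give $1-h(y,S)/\chi\le c\lambda G(y,S)\approx c\alpha$.

For the converse let $A=\cC(y)$ and $A'=\cC^S(y)$. Each $z\in A\setminus A'$ is joined to $y$ by a path with only one edge touching both $A'$ and $S$: take any path, and reach its last edge touching $A'$ from within $A'$. So $z$ is separated from $y$ by the deletion of at most one such edge, and no site of $A'$ is separated in this way. If $K$ touches $S$, then $A'$ is determined by the $k$-sets other than $K$ that touch $A_K$. Therefore
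\[
\chi-h(y,S)\ge q\,\EE\sum_{K\text{ touching $A'$ and $S$}}\Gamma_K.
\]
Let $\cK$ be the family of pendant sets (with respect to $A$) that touch both $A'$ and $S$. By~\eqref{eq:pendant} it suffices to show that $q\EE|\cK|\ge\alpha-o(\alpha)-O(\delta)$.

Consider the pairs $(K,w)$ with $K$ pendant and $w\in\partial K\setminus A$. Let $F(y,w)$ be $q$ times the expected number of such pairs with second entry $w$. Then $F\le\lambda G$, and $\|F\|=(1+o(1))\chi$ by~\eqref{eq:pendant}. Hence $F(y,S)\approx\alpha$ by Lemma~\ref{lem:average}. From the pairs with $w\in S$ we discard two kinds.

First we discard those for which the site of $K$ in $A$ lies outside $A'$. By Lemma~\ref{lem:delete}(a) with $f=P(\cdot,S)$, their contribution to $F(y,S)$ is at most
\[
\lambda\,\EE\sum_{v\in A\setminus A'}P(v,S)\le c\lambda^2G(y,S)\max_vG(v,S)=O\bigl((\alpha+\delta)^2\bigr)\approx0.
\]
Next we discard those for which $K$ contains a second site of $S$. A given pair $(K,w)$ occurs with probability $O(\sum_{v\in\partial K\setminus w}(g(y,v)+\chi/N))$. By~\eqref{eq:g} and~\eqref{eq:spread}, and since $y\notin S$, these pairs contribute
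\[
O\Bigl((g*P)(y,S)+\frac\chi N\sum_{w\in S}P(w,S)\Bigr)=O\bigl((1+\alpha)(\alpha/\chi+\delta)\bigr)\approx0.
\]
The remaining pairs give distinct members of $\cK$.
\end{proof}

\section{Exploration in two rounds}\label{sec:two}

Until the end of Section~\ref{sec:after}, let $p=(1+\eps)\lambda_c\hat p$ with $\eps\to0$. Put
\[
\be:=\max\{|\eps|,n^{-j/3}\},\qquad \Lambda:=\be^3N,\qquad \eta:=\be^{1/j},
\]
and choose $q=\lambda\hat p$ so that $\chi=\eta/\be$. Then
\begin{equation}\label{eq:scales}
1\ll\chi\le\chi_*,\qquad \delta\ll\eta\ll1,\qquad \chi\log^2n\ll\be^2N,\qquad \chi^2\log^2n\ll\be N.
\end{equation}
We generate $H^k(n,p)$ as the union of $H^k(n,q)$ and an independent hypergraph $H'=H^k(n,p')$, where $p'=(p-q)/(1-q)$. By~\eqref{eq:chi},
\begin{equation}\label{eq:sprinkle}
cDp'\chi=1+\eps\chi+O(\delta)=1+o(1).
\end{equation}
The symbols $\cC$, $h$ and $\chi$ still refer to $H^k(n,q)$, whose components we call \emph{clusters}. For $H^k(n,p)$ we write $\cC_p$ and $h_p$.

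\subsection{The algorithm}
A discovered site is either \emph{active} or \emph{explored}. Step $t=1,2,\dots$ has two parts.
\begin{enumerate}
\item[(A)] If no site is active, choose a uniformly random undiscovered site and activate its cluster.
\item[(B)] Let $S_{t-1}$ be the discovered set and $\cF_{t-1}$ the history at this point. Take an active site $x$, and query in $H'$ all $k$-sets that contain $x$ and no explored site. Let $W_t$ be the set of undiscovered sites in the edges found. Activate $\cC^{S_{t-1}}(W_t)$ and mark $x$ as explored.
\end{enumerate}
If the clusters are revealed edge by edge, this is a search. It explores the components of $H^k(n,p)$ one after another, at a rate of one site per step. Put
\[
\xi_t:=|\cC^{S_{t-1}}(W_t)|,\qquad Y_t:=(\xi_t-1)/\chi,\qquad X_t:=Y_1+\dots+Y_t.
\]
Let $t_0=0$, let $t_i$ be the \emph{completion time} of the $i$th component explored, and let $b_i$ be the size of its first cluster. For $t_{i-1}<t\le t_i$ there are $b_i+\chi(X_t-X_{t_{i-1}})$ active sites after step $t$. Since w.o.p.\ all $b_i\le\chi^2\log^2n$, the following hold w.o.p.
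\begin{enumerate}
\item[(P1)] At each completion time, $X$ reaches a strict new minimum.
\item[(P2)] Every interval on which the running minimum of $X$ drops by more than $\chi\log^2n$ contains a completion time.
\item[(P3)] $0\le|S_t|-t\le\chi^2\log^2n+2\chi\max_{s\le t}|X_s|$ for all $t$.
\end{enumerate}

We can also \emph{explore $\cC_p^S(W)$} for given $S$ and $W$: declare $S$ explored, activate $\cC^S(W)$, and repeat (B) until no site is active. The number $T$ of steps satisfies
\begin{equation}\label{eq:T}
T=|\cC_p^S(W)|,\qquad X_T=-|\cC^S(W)|/\chi.
\end{equation}

\subsection{The increments}
The next lemma applies to both versions of the algorithm.

\begin{lemma}\label{lem:incr}
Write $S=S_{t-1}$ and $Y=Y_t$, and let expectations be conditional on $\cF_{t-1}$.
\begin{enumerate}
\item[(a)] We always have $\EE Y^2\le c+o(1)$ and $\EE|Y|^3e^{\be|Y|}=o(1/\be)$. Consequently, $\EE e^{\theta Y}\le\exp(\theta\EE Y+(c+o(1))\theta^2/2)$ for $|\theta|\le\be$.
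\item[(b)] If $S$ contains a spread set $S'$ with $\alpha(S')=o(1)$, then
\[
\EE Y\le\eps-c|S'|/N+o(\be+|S'|/N).
\]
\item[(c)] If $S$ is spread and $\alpha(S)=o(1)$, then
\[
\EE Y=\eps-c|S|/N+o(\be+|S|/N),\qquad \EE Y^2=c+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $t$. Let $Z$ be distributed as an unconditioned cluster size $|\cC(x)|$, so that $\EE Z^2=(c+o(1))\chi^3$ by Lemma~\ref{lem:moments}(c). The size of $W$ is dominated by $c\cdot\Bi(D,p')$. Thus $\EE|W|\le cDp'$, and $\EE|W|^2=O(1/\chi)$ by~\eqref{eq:sprinkle}. Treating the sites of $W$ in turn splits $\xi$ into $|W|$ pieces, each dominated by $Z$ given $W$ and the earlier pieces.

(a) We get $\EE\xi^2\le\EE|W|\,\EE Z^2+\chi^2\EE|W|^2\le(c+o(1))\chi^2$. With $\theta_0=1/(8c\chi^2)$, Lemma~\ref{lem:moments}(a) gives
\[
\EE e^{\theta_0\xi}\le\EE(1+1/\chi)^{|W|}=1+O(\chi^{-2}).
\]
So $\EE\xi^3e^{\theta_0\xi/2}=O(\theta_0^{-3}\chi^{-2})=O(\chi^4)$. Since $\be/\chi\le\theta_0/2$, this implies $\EE|Y|^3e^{\be|Y|}=O(\chi)=o(1/\be)$. The last claim follows from Taylor's theorem.

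(b) For $w\notin S$ we have $h(w,S)\le h(w,S')$. With $\alpha=\alpha(S')$, Lemma~\ref{lem:depletion} and~\eqref{eq:sprinkle} give
\[
\EE\xi\le cDp'\chi\bigl(1-c\alpha+o(\alpha)+O(\delta)\bigr)=1+\eps\chi-c\alpha+o(\alpha+\eta).
\]
Now subtract $1$ and divide by $\chi$.

(c) By~\eqref{eq:spread}, at least $D(1-O(|S|/N+\delta))$ of the $k$-sets containing $x$ contain no other site of $S$. Only $O(D^2/n)$ pairs of them share a second site. Hence $\EE|W|=cDp'(1-O(\alpha/\chi+\delta))$. By Lemma~\ref{lem:delete}(c), $\EE\xi=\EE\sum_{w\in W}h(w,S)+O(1/n)$. So the calculation in (b) holds with equality.

For the second moment, note that $|W|=c$ with probability at least $(1-o(1))Dp'$. Given such a $W$, each piece $Z'$ has mean $(1-o(1))\chi$, by Lemmas~\ref{lem:delete}(c) and~\ref{lem:depletion}. Coupling it so that $Z'\le Z$, we find
\[
\EE Z^2-\EE Z'^2\le2\EE Z(Z-Z')\le2(\EE Z^3)^{1/2}(\EE(Z-Z'))^{1/2}=o(\chi^3).
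\]
Therefore $\EE\xi^2\ge(1-o(1))Dp'\cdot c\cdot c\chi^3=(c-o(1))\chi^2$.
\end{proof}

Let $M_t:=X_t-\sum_{s\le t}\EE(Y_s\mid\cF_{s-1})$. By (a), $\exp(\pm\theta M_t-c\theta^2t)$ is a supermartingale for $0<\theta\le\be$. Hence for $u>0$,
\begin{equation}\label{eq:maximal}
\Pr\bigl(|M_t|>u/\theta+c\theta t\text{ for some }t\bigr)\le2e^{-u}.
\end{equation}
Call a probability \emph{negligible} if it is $o(\Lambda^{-b})$ for every constant $b\ge0$.

\begin{lemma}\label{lem:walk}
Let $b$ be a constant. Except with negligible probability, for all $t\le b\be N$ we have
\[
\EE(Y_{t+1}\mid\cF_t)=\eps-ct/N+o(\be),\qquad \operatorname{Var}(Y_{t+1}\mid\cF_t)=c+o(1).
\]
\end{lemma}

\begin{proof}
We may assume that all $S_t$ are spread and that (P3) holds. By~\eqref{eq:maximal} with $\theta=\be$ and $u=\Lambda\eta^{-1/2}$, we may also assume that $M_t=O(\eta^{-1/2}\be^2N)$ for $t\le b\be N$.

Suppose that $|S_s|\le2b\be N$ for all $s<t$. Then the first $t$ conditional means are $O(\be)$ by Lemma~\ref{lem:incr}(c), so $\chi\max_{s\le t}|X_s|=O(\eta^{1/2}\be N)$. Now (P3) and~\eqref{eq:scales} give $|S_t|=t+o(\be N)$. By induction this holds for all $t\le b\be N$, and Lemma~\ref{lem:incr}(c) completes the proof.
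\end{proof}

\section{Before phase transition}\label{sec:before}

In this section $\Lambda\to\infty$, so $\be=|\eps|$. We allow either sign of $\eps$, because the same arguments will describe what remains after the giant component has been explored.

\begin{lemma}\label{lem:tail}
Let $S$ be spread with $\eps-c|S|/N=-(1+o(1))\be$. There is $\psi=(1+o(1))\be^2/(2c)$ such that $\EE\exp(\psi|\cC_p^S(W)|)\le e^{8\be|W|}$ for every set $W$ of sites.
\end{lemma}

\begin{proof}
Explore $\cC_p^S(W)$ and let $\theta=\be/c$. By Lemma~\ref{lem:incr}(a),(b), the process $e^{\theta X_t+\psi t}$ is a supermartingale for some $\psi$ as stated. So~\eqref{eq:T} gives $\EE e^{\psi T}\le\EE\exp(\theta|\cC^S(W)|/\chi)$. Now $|\cC^S(W)|$ is dominated by a sum of $|W|$ independent cluster sizes, and $\theta/\chi=8\eta/(8c\chi^2)$. By Lemma~\ref{lem:moments}(a) and Jensen's inequality, the last expectation is at most $(1+1/\chi)^{8\eta|W|}\le e^{8\be|W|}$.
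\end{proof}

The case $t^*=0$ of the next lemma is Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:rest}
Let $t^*$ be a stopping time which is zero or a completion time, and suppose that a.a.s.\ $\eps-ct^*/N=-(1+o(1))\be$. For fixed $i$, the $i$th largest component explored after time $t^*$ a.a.s.\ has size $(1+o(1))s_0$, where $s_0:=2c\be^{-2}\log\Lambda$.
\end{lemma}

\begin{proof}
Fix $\zeta\in(0,1/4)$. The set $S$ explored by time $t^*$ has size $t^*$ and is w.o.p.\ spread. Condition on it, and let $s=(1+\zeta)s_0$. By Lemma~\ref{lem:tail} and Markov's inequality, the expected number of later components of size at least $s$ is at most
\[
\frac Ns\cdot\frac{e^{8\be}-1}{e^{\psi s}-1}=\Lambda^{-\zeta+o(1)}=o(1).
\]

For the lower bound, consider the $\be N/\log\Lambda$ steps after $t^*$. By Lemma~\ref{lem:walk}, a.a.s.\ all their increments have conditional mean $-(1+o(1))\be$ and conditional variance $c+o(1)$. From the first step at which this fails, replace the increments by independent normal variables with mean $-\be$ and variance $c$. A.a.s.\ this changes nothing.

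Divide the steps into blocks of length $\lfloor u\be^{-2}\rfloor$, where $u$ is a large constant. A block is \emph{good} if $X$, measured from its value at the start of the block, stays above $-1/\be$ and ends above $1/\be$. Apply Theorem~\ref{thm:fclt} with $r=\be^{-2}$ to an arbitrary sequence of histories. It shows that, uniformly in the past, a block is good with conditional probability at least $\pi(u)-o(1)$, where
\[
\pi(u):=\Pr\bigl(\sqrt cB(v)-v>-1\text{ for all }v\le u,\ \sqrt cB(u)-u>1\bigr).
\]
By the Cameron--Martin formula and the reflection principle,
\[
\pi(u)\ge e^{-(u+4)/(2c)}\Pr\Bigl(\min_{v\le u}\sqrt cB(v)>-1,\ 1<\sqrt cB(u)<2\Bigr)=\Omega(u^{-3/2})e^{-u/(2c)}.
\]
Choose $u$ so large that $\pi(u)>e^{-(1+\zeta)u/(2c)}$.

Group the blocks into $\Theta(\Lambda/\log^2\Lambda)$ disjoint runs, each of $\lfloor(1-\zeta)2cu^{-1}\log\Lambda\rfloor$ consecutive blocks. Given the past, all blocks of a run are good with probability at least $\Lambda^{-1+\zeta^2}$. So a.a.s.\ this happens for at least $i$ runs. After the first block of such a run, $X$ stays above its value at the start of the run. By (P1), the remaining $(1-\zeta-o(1))s_0$ steps belong to a single component. By the upper bound, different runs give different components. As $\zeta$ was arbitrary, the lemma follows.
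\end{proof}

\section{Inside the critical window}\label{sec:inside}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $r:=c^{-1/3}N^{2/3}$. Then $\be N=\Theta(r)$, $\be^{-2}=\Theta(r)$, $cr^2/N=(cr)^{1/2}$ and $\eps=(\kappa+o(1))cr/N$. By Lemmas~\ref{lem:incr}(a) and~\ref{lem:walk} and Theorem~\ref{thm:fclt},
\[
(cr)^{-1/2}X_{\lfloor sr\rfloor}\longrightarrow B^\kappa(s)
\]
in distribution, uniformly on compact intervals. By Skorokhod's theorem we may take the convergence to be almost sure.

We pass to component sizes as in~\cite{Ald}. On bounded intervals the law of $B^\kappa$ is equivalent to that of $B$. So almost surely the excursion intervals cover almost every time, and the running minimum is not constant on any interval that extends an excursion interval by a positive length. The sequence $(\gamma_i^\kappa)$ is almost surely in $\ell^2$~\cite{Ald}.

Let $(s_1,s_2)$ be an excursion interval and let $\zeta>0$ be small. By (P1), for large $n$ there is no completion time in $[(s_1+\zeta)r,(s_2-\zeta)r]$. By (P2) and~\eqref{eq:scales}, there is one within $\zeta r$ of each of $s_1r$ and $s_2r$. Thus the excursion corresponds to a component of size $(s_2-s_1+o(1))r$.

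Fix $b>|\kappa|+1$ and let $t^*$ be the first completion time after $br$. Almost surely $b$ lies inside an excursion interval, so $t^*/r$ tends to the total length of the excursions that begin before $b$. Hence the ordered sizes of the components explored by time $t^*$, divided by $r$, converge to the ordered lengths of these excursions in $\ell^1$, and so in $\ell^2$.

It remains to bound the other components. A.a.s.\ the set $S$ explored by time $t^*$ is spread, with $|S|\ge br$ and $\alpha(S)=o(1)$. Given such an $S$ and $y\notin S$, explore $\cC_p^S(y)$. By Lemma~\ref{lem:incr}(b), all conditional means are at most $-(b-\kappa-1)cr/N$. Since $\EE X_T\ge-1$ by~\eqref{eq:T}, optional stopping gives $h_p(y,S)\le N/((b-\kappa-1)cr)$. Summing over $y$, the squared sizes of the remaining components have expected sum at most
\[
\frac{N^2}{(b-\kappa-1)cr}=\frac{r^2}{b-\kappa-1}.
\]
Sorting does not increase $\ell^2$-distances, so letting $b\to\infty$ completes the proof.
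\end{proof}

\section{After phase transition}\label{sec:after}

In this section $\eps=\be$ and $\Lambda\to\infty$. We prove Theorem~\ref{thm:main}(iii).

\subsection{The largest components}\label{sec:lln}
Apply Lemma~\ref{lem:walk}, and~\eqref{eq:maximal} with $\theta=\eps\Lambda^{-1/6}$ and $u=\Lambda^{1/6}$. Except with negligible probability,
\[
\Bigl|X_t-\eps t+\frac{ct^2}{2N}\Bigr|\le\frac{\Lambda^{1/3}}\eps+o(\eps t)\qquad\text{for all }t\le3\eps N.
\]
Let $\zeta\to0$ sufficiently slowly and put $t':=3\Lambda^{1/3}\eps^{-2}=o(\eps N)$. Then $X_t\ge-\Lambda^{1/3}/\eps$ for $t\le t'$, and $X_t>0$ for $t'\le t\le(2/c-\zeta)\eps N$. At time $(2/c+\zeta)\eps N$ the walk is below $-\zeta\eps^2N/2$. By (P1) and (P2), except with negligible probability,
\begin{equation}\label{eq:giant}
\text{a component $\cG$ is begun by time $t'$ and completed at $t^*=(2/c+o(1))\eps N$.}
\end{equation}
Here $t^*$ is the first completion time after $\eps N/c$, so Lemma~\ref{lem:rest} describes the components explored after $\cG$.

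For those explored before $\cG$, use~\eqref{eq:maximal} with $\theta=\eps/(4c)$ and $u=\sqrt{\log\Lambda}$. A.a.s.\ $X_t\ge\eps t/5-4c\sqrt{\log\Lambda}/\eps$ for all $t\le\eps N/c$. By (P1), these components have total size $O(\eps^{-2}\sqrt{\log\Lambda})$. Since $\eps^{-2}\log\Lambda=o(\eps N)$, a.a.s.\ $\cG$ is the largest component, and both size estimates in (iii) follow.

\subsection{Asymptotic normality}
Put $\sigma:=\sqrt{2N/\eps}=\sqrt{2\Lambda}\,\eps^{-2}$. As is often done for graphs (see e.g.~\cite[Chapter~4]{vdH}), we replace the giant by the union of the components of a set of seeds. Let $W$ consist of $w:=\lceil N^{1/3}\rceil$ independent uniformly random sites, independent of the hypergraph, and let $A:=\cC_p(W)$. Note that $\eps w=(1+o(1))\Lambda^{1/3}$.

Given~\eqref{eq:giant}, the set $W$ misses $\cG$ with probability $\exp(-\Omega(\Lambda^{1/3}))$. By Lemma~\ref{lem:tail}, the probability that more than $\Lambda^{2/5}\eps^{-2}$ sites of $A$ are explored after $t^*$ is negligible. So, except with negligible probability,
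\begin{equation}\label{eq:seeds}
0\le|A|-|\cG|\le2\Lambda^{2/5}\eps^{-2}=o(\sigma).
\end{equation}
Exploring from the seeds in turn is a search. Hence, except with negligible probability, $A$ is spread and has size $(2/c+o(1))\eps N$. We then call $A$ \emph{typical}.

\begin{lemma}\label{lem:crude}
We have $\EE|A|^2=O(\eps^2N^2)$ and $\EE|\cC_p(x)|=O(\Lambda/\eps)$.
\end{lemma}

\begin{proof}
The preceding estimates apply to every sequence $\eps'$ with $\eps\le\eps'\le\max\{\eps,1/\log n\}$, and hence uniformly in this range. The number $w$ does not depend on $\eps$, and $A$ increases with $p$. So $\Pr(|A|>2\eps'N)\le(\eps'^3N)^{-3}$ in this range. Integrating, and using $|A|\le N$ beyond the range, gives the first bound.

A component of size $s$ meets $W$ with probability at least $\frac12\min\{1,ws/N\}$, and $s^2\le\min\{1,ws/N\}(s^2+sN/w)$. Summing over components,
\[
N\,\EE|\cC_p(x)|\le2\EE\bigl(|A|^2+|A|N/w\bigr)=O(\eps^2N^2).\qedhere
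\]
\end{proof}

\begin{lemma}\label{lem:dual}
If $A$ is typical and $U$ is a set of at most $c$ sites outside $A$, then $h_p(U,A)=(|U|+o(1))/\eps$.
\end{lemma}

\begin{proof}
Explore $\cC_p^A(U)$. By Lemma~\ref{lem:tail}, $\EE T^2\le2\psi^{-2}(e^{8c\eps}-1)=O(\eps^{-3})=o(N)$, and w.o.p.\ $T\le\eps^{-2}\log^2n=o(N/\chi)$. W.o.p.\ the sites discovered outside $A$ form a spread set at all times. So Lemma~\ref{lem:incr}(c) shows that w.o.p.\ every conditional mean is $-(1+o(1))\eps+O(T/N)$. Optional stopping and~\eqref{eq:T} give
\[
h(U,A)/\chi=(1+o(1))\eps\,\EE T+o(1).
\]
The left-hand side is $|U|+o(1)$ by Lemmas~\ref{lem:delete}(c) and~\ref{lem:depletion}.
\end{proof}

Now apply Lemma~\ref{lem:doob} to $A$ in $H^k(n,p)$, conditionally on $W$. Each $A_K$ is independent of the state of $K$, and equals $A$ if $K$ is not an edge. So by Jensen's inequality,
\[
\EE\sum_{t\le Q}\Bigl(\Delta_t-\frac c\eps\Bigr)^2\le\frac1{1-p}\,\EE\sum_{K\text{ touching }A}\Bigl(h_p(\partial K,A)-\frac c\eps\Bigr)^2.
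\]
If $A$ is typical, then by~\eqref{eq:spread} it is touched by $(1+o(1))D|A|$ sets $K$, and all but $o(D|A|)$ of these have exactly $c$ sites outside $A$. By Lemma~\ref{lem:dual}, typical $A$ contribute $o(DN/\eps)$. By Lemma~\ref{lem:crude} and the Cauchy--Schwarz inequality, the others contribute
\[
O\bigl(D\eps N\cdot\Lambda^2\eps^{-2}\bigr)\Pr(A\text{ is not typical})^{1/2}=o(DN/\eps).
\]
Thus the martingale sum $\sum_{t\le Q}(\beta_t-p)(\Delta_t-c/\eps)$ has variance $o(\sigma^2)$.

Extend $(\beta_t)$ to an infinite i.i.d.\ sequence, independent of $W$. A.a.s.\ $Q=(1+o(1))Q_0$, where $Q_0:=\lfloor2\eps ND/c\rfloor$. By Kolmogorov's maximal inequality and~\eqref{eq:seeds}, a.a.s.
\[
\cL_1=\EE\bigl(|A|\bigm|W\bigr)+\frac c\eps\sum_{t\le Q_0}(\beta_t-p)+o(\sigma).
\]
By averaging, this remains true given a suitable deterministic value of $W$, and this conditioning does not change the law of $\cL_1$. The first term is then a constant. The second is a multiple of a centred binomial variable, with $pQ_0\to\infty$, and its variance is $(1+o(1))\sigma^2$. So $\cL_1$ is asymptotically normal about a deterministic centre, which must lie within $o(\sigma)$ of the median. This proves (iii).

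\section{Locating the critical probability}\label{sec:pc}

Changing $\eps$ by $o(N^{-1/3})$ affects none of the statements in Theorem~\ref{thm:main}. The theorem therefore follows from Sections~\ref{sec:before}--\ref{sec:after} and the next lemma.

\begin{lemma}\label{lem:expansion}
There are constants $a_1,\dots,a_m$ with $\lambda_c=1+\sum_{i=1}^ma_in^{-i}+\tO(n^{-(j+1)/3})$.
\end{lemma}

We shall express $\lambda_c$ through a random procedure that sees only $\tO(1)$ vertices, and show that the mean of its output is analytic in $1/n$.

\subsection{A local recursion}
Let $\lambda=\lambda_*$, $q=\lambda\hat p$ and $\chi=\chi_*$. Let $R$ be any integer with $\log^2n\le R\le\log^4n$; all estimates will be uniform in $R$. Let $\cB_t^S(W)$ be the part of $\cC^S(W)$ that is reached using at most $t$ edges.

W.o.p.\ every ball of radius $2R+1$ about a site has $O(R^4)$ sites. Indeed, it is dominated by a branching process with offspring distribution $c\cdot\Bi(D,q)$. The generation sizes satisfy $\EE e^{\theta Z_{t+1}}\le\EE e^{\lambda\theta(1+c\theta)Z_t}$ for $0\le\theta\le1/c$. As $\lambda\le1+O(\delta)$, iteration gives $\EE e^{Z_t/R^2}\le2$ for $t\le2R+1$, so w.o.p.\ $Z_t\le R^3$.

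Next we claim that for all $S$ and all sites $y,z$,
\begin{equation}\label{eq:far}
\Pr\bigl(z\in\cC^S(y)\setminus\cB_R^S(y)\bigr)=O(\chi/N).
\end{equation}
A union bound over the first $R$ steps of a shortest path bounds this probability by $\lambda^R(P^R*\tau)(y,z)$, since the rest of the path uses different edges. So it suffices to show that all entries of $P^R$ are $O(1/N)$. Let $u_t(L):=\sum_{v\supseteq L}P^t(y,v)$ for $|L|\le j$. As in~\eqref{eq:comp}, for $L\neq\emptyset$,
\[
u_{t+1}(L)\le\rho u_t(L)+O\Bigl(\sum_{I\subsetneq L}n^{|I|-|L|}u_t(I)\Bigr).
\]
By induction on $|L|$, we get $u_t(L)=O(n^{-|L|})$ for $t\ge|L|\lfloor R/j\rfloor$. The case $|L|=j$ proves~\eqref{eq:far}.

\begin{lemma}\label{lem:local}
Let $W=\{w_1,\dots,w_s\}$ and $S$ have size $\tO(1)$, and let $y\notin S$. Let $W'$ be the set of sites in edges that touch both $S$ and $\cB_R^S(y)$. Then $\EE|W'|=\tO(1/n)$, and
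\begin{align}
h(W,S)&=\EE\sum_ih\bigl(w_i,S\cup\cB_R^S(W_{<i})\bigr)+\tO(1/n),\label{eq:E1}\\
h(y,S)&=\chi-\EE\,h\bigl(W',\cB_{2R}^S(y)\bigr)+\tO(1/n).\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
We have $\EE|W'|\le(c+1)\lambda G(y,S)=\tO(1/n)$. In Lemma~\ref{lem:delete}(c), replace $\cC^S$ by $\cB_R^S$. By Lemma~\ref{lem:delete}(b) and~\eqref{eq:far}, this costs $O(s^2\chi^3/N)$, which proves~\eqref{eq:E1}.

Let $A=\cC^S(y)$ and $\cB_t=\cB_t^S(y)$, and let $W''$ be the set of sites in edges touching both $S$ and $A$. Then $\cC(y)\setminus A=\cC^A(W'')$, so
\[
h(y,S)=\chi-\EE\,h(W'',A).
\]
The $k$-sets touching $S$ are independent of $A$ and $\cB_R$. So~\eqref{eq:far} gives $\EE|W''\setminus W'|=O(|S|\chi/N)$, and replacing $W''$ by $W'$ costs $\tO(\chi^2/N)$.

Now condition on the $k$-sets touching $S':=S\cup\cB_{R-1}$. They determine $\cB_R$ and $W'$. Every site of $A\setminus\cB_{2R}$ lies in $\cC^{S'}(v)\setminus\cB_R^{S'}(v)$ for some $v\in\cB_R$. By~\eqref{eq:far} and Lemma~\ref{lem:delete}(b), replacing $A$ by $\cB_{2R}$ costs $O(\chi^3/N)\,\EE(|W'||\cB_R|)=\tO(1/n)$.
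\end{proof}

Fix a site $x$. We have $\chi=1+\EE\,h(W_0,\{x\})$, where $W_0$ is the set of sites adjacent to $x$. We expand this identity by the following random procedure, which uses a fresh copy of $H^k(n,q)$ at each application of Lemma~\ref{lem:local}.

Sample $W_0$, and let $e_0$ be the number of edges containing $x$. Sample the pairs $(w_i,S\cup\cB_R^S(W_{<i}))$ in~\eqref{eq:E1} for $(W,S)=(W_0,\{x\})$. Discard each pair whose site belongs to its set, as $h$ vanishes there. The others are the \emph{terms of level $0$}. For each term $(y,S)$ of level $l$, sample the pair $(W',\cB_{2R}^S(y))$ in~\eqref{eq:E2}, and expand it by~\eqref{eq:E1} in the same way. This produces the terms of level $l+1$.

Let $T_l$ be the number of terms of level $l$. For $l\le j$, w.o.p.\ $T_l$ and the sizes of all sets involved are $R^{O(1)}$. Lemma~\ref{lem:local} therefore gives $\EE T_l=\tO(n^{-l})$ and
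\[
\chi-1=\chi\sum_{l<j}(-1)^l\EE T_l+O(\chi\EE T_j)+\tO(1/n).
\]
Put $\Phi:=ce_0-\sum_{l<j}(-1)^lT_l$. Since $c\EE e_0=\lambda_*$, dividing by $\chi=\chi_*$ yields
\begin{equation}\label{eq:Phi}
\lambda_c=1+\EE\Phi+\tO\bigl(1/(n\chi_*)\bigr).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:expansion}}
The procedure can be carried out by \emph{inspections}. An inspection takes a site whose vertices have been seen and one of the copies, and reveals all as yet unrevealed $k$-sets containing the site in that copy. We inspect only $x$ and the sites of the balls being sampled, each at most once per copy. Vertices are numbered as they are first seen, with ties broken uniformly at random, and all orderings are taken from this numbering.

Abort and set $\Phi=0$ if the total number of inspections, edges and terms exceeds $U:=R^C$. For a large integer constant $C$ this w.o.p.\ does not happen, so~\eqref{eq:Phi} still holds. The \emph{transcript} of a run lists the edges found in each inspection, in terms of the vertex numbers. It determines $\Phi$, and $|\Phi|=O(U)$.

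Keep $R$ fixed for the moment, and regard $n\ge n_0:=U^3$ and $\lambda$ as free parameters. The finite set of unaborted transcripts does not depend on them. Consider an inspection made when $v$ vertices have been seen. Whether a $k$-set is already revealed depends only on its intersection with these vertices. So the inspection reveals $b(n)=\sum_{i=0}^db_i\binom{n-v}{d-i}$ sets, where $b_0=1$ and $0\le b_i\le v^i$ are determined by the transcript so far. A prescribed outcome with $e$ edges and $v'$ new vertices has probability
\begin{equation}\label{eq:inspect}
\binom{n-v}{v'}q^e(1-q)^{b(n)-e},\qquad\text{and}\quad v'\le de.
\end{equation}
Substitute $z=1/n$, so that $q=\lambda c^{-1}d!\,z^d\prod_{i=j}^{k-1}(1-iz)^{-1}$. On the complex polydisc $|z|,|\lambda-1|\le1/n_0$ we have
\[
z^db(1/z)=1/d!+O(U/n_0),\qquad z^{-d}\log(1-q)=-d!/c+O(1/n_0).
\]
Multiplying the factors~\eqref{eq:inspect}, we see that a transcript $\pi$ has probability
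\[
\kappa_\pi z^{n(\pi)}\exp(\phi_\pi(z,\lambda)).
\]
Here $\kappa_\pi>0$ is a constant, $n(\pi)=\sum(de-v')\ge0$, and $\phi_\pi$ is holomorphic on the polydisc with $|\phi_\pi|=O(U^2/n_0)$. Taking $n=n_0$ and $\lambda=1$ shows that $\sum_\pi\kappa_\pi n_0^{-n(\pi)}=O(1)$.

If $n(\pi)=0$, then every edge found brings $d$ new vertices of its own. In that case $|W_0|=ce_0$, no pair is discarded and every $W'$ is empty, so $\Phi=0$. Consequently $\EE\Phi=f_R(1/n,\lambda)$, where $f_R$ is holomorphic on the polydisc and $|f_R(z,\lambda)|\le R^{O(1)}|z|$. By Cauchy's estimate, also $|\partial_\lambda f_R|\le R^{O(1)}|z|$ for $|\lambda-1|\le1/(2n_0)$.

So for a large constant $C'$ and $|z|\le R^{-C'}$, the map $\lambda\mapsto1+f_R(z,\lambda)$ is a $\frac12$-contraction of this disc. Its fixed point $\lambda_R(z)$ is a uniform limit of iterates. It is therefore holomorphic and bounded, and $\lambda_R(0)=1$. Let $a_{i,R}$ be its Taylor coefficients.

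We return to the range $\log^2n\le R\le\log^4n$. Both $\lambda_*$ and $\lambda_c$ lie in the disc, and they differ by $1/\chi_*$. So~\eqref{eq:Phi} gives $\lambda_c=1+f_R(1/n,\lambda_c)+\tO(1/(n\chi_*))$, and hence $\lambda_c=\lambda_R(1/n)+\tO(1/(n\chi_*))$. Since $m+1\ge(j+1)/3$, Taylor's theorem yields
\begin{equation}\label{eq:aR}
\lambda_c=1+\sum_{i=1}^ma_{i,R}\,n^{-i}+\tO(n^{-(j+1)/3})\qquad(\log^2n\le R\le\log^4n).
\end{equation}

It remains to remove the dependence on $R$. Let $\nu:=\lceil\exp(R^{1/3})\rceil$, and apply~\eqref{eq:aR} with both $R$ and $R+1$ at $n=\nu,2\nu,\dots,m\nu$. The polynomial $\sum_{i=1}^m(a_{i,R}-a_{i,R+1})\nu^{-i}u^i$ is then $\tO(\nu^{-(j+1)/3})$ at $u=1,\frac12,\dots,\frac1m$, so its coefficients obey the same bound. As $i\le j/3$, we get $a_{i,R}-a_{i,R+1}=O(\nu^{-1/4})$. Hence $a_{i,R}$ tends to a limit $a_i$, and $a_{i,R}-a_i=O(\exp(-R^{1/3}/5))$. Taking $R=\lfloor\log^4n\rfloor$ in~\eqref{eq:aR} proves Lemma~\ref{lem:expansion}, and with it Theorem~\ref{thm:main}.\qed

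\subsection{Proof of Theorem~\ref{thm:a1}}
By Lemma~\ref{lem:expansion}, it suffices to show that $n(\lambda_c-1)$ tends to the right-hand side of~\eqref{eq:a1}. This time choose $q=\lambda\hat p$ so that $\chi=\log^3n$. Then $\lambda\to1$, w.o.p.\ all components have at most $\log^8n$ sites, and $\lambda_c=\lambda+1/\chi+o(1/n)$ by~\eqref{eq:chi}.

Let $A=\cC(x)$ have $e(A)$ edges, and define its \emph{surplus} and \emph{overlap} by
\[
\sur:=1+ce(A)-|A|,\qquad \ov:=\sum_K(|\partial K\cap A|-1)^+.
\]
The surplus is the cycle rank of the incidence graph between the sites and the edges of $A$. Revealing $A$ takes $D|A|-\ov$ queries, so $\EE e(A)=q(D\chi-\EE\,\ov)$. Rearranging gives
\begin{equation}\label{eq:loss}
\lambda_c-1=\frac{\EE\,\sur+cq\,\EE\,\ov}{\chi}+o(1/n).
\end{equation}

\subsubsection{Defects}
A connected hypergraph with $e$ edges and $v$ vertices has \emph{defect} $j+de-v$. If it is built from one site by attaching edges to existing sites, the defect counts how often one of the $d$ other vertices of an edge is already present. While $\tO(1)$ vertices have been seen, the queries that would raise the defect by at least $i$ have total success probability $\tO(n^{-i})$. So $A$ has defect at least $i$ with probability $\tO(n^{-i})$ for $i=1,2$. Likewise, given that a connected configuration with $\tO(1)$ sites is present, its component has the same defect with probability $1-\tO(1/n)$.

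We need three configurations besides single edges. A \emph{$t$-cycle} ($t\ge3$) consists of $t$ edges which contain a common $(j-1)$-set $L$ and form a loose cycle when $L$ is removed. A \emph{$t$-path} ($t\ge2$) is defined in the same way with a loose path. It comes with two marked end sites $L\cup\{u\}$ and $L\cup\{u'\}$, where $u$ lies only in the first edge and $u'$ only in the last. A \emph{double edge} is a pair of edges with exactly $j+1$ common vertices, which requires $d\ge2$.

The table gives the defect, the number $s$ of sites, and the expected number $\nu N$ of copies in $H^k(n,q)$. The values of $\nu$ are correct up to a factor $1+\tO(1/n)$, uniformly for $t\le\log^8n$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\text{edge}&t\text{-path}&t\text{-cycle}&\text{double edge}\\\hline
\text{defect}&0&0&1&1\\
s&c+1&ct+1&ct&2c+1-j\\
\nu&\frac{\lambda}{c(c+1)}&\frac{j(\lambda\mu)^t}2&\frac{j(\lambda\mu)^t}{2tn}&\frac{(\lambda\mu)^2}{2(j+1)n}
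\end{array}
\]
To see this, note that a site contains $j$ sets $L$, and that each step along a path contributes a factor $qDd=\lambda\mu$. An edge through a prescribed $(j+1)$-set contributes $q\binom n{d-1}\sim\lambda\mu/n$. Paths are counted twice and cycles $2t$ times.

Given that a copy is present, its component is the union of the components of its $s$ sites, and has expected size $(1+\tO(1/n))s\chi$ by Lemma~\ref{lem:delete}(c). Averaging over $x$, the expected number of copies in $A$, counted only when $A$ has the same defect as the copy, is
\begin{equation}\label{eq:copies}
(1+\tO(1/n))\,\nu s\chi.
\end{equation}

Suppose that a connected hypergraph has defect $0$. By induction, its incidence graph is a tree, and the nodes containing any given vertex form a subtree. If a $(j+1)$-set contains three sites of the hypergraph, then the subtrees of its vertices intersect pairwise. By the Helly property the set then lies in an edge, which is unique, and it contains $j+1$ sites. If it contains exactly two sites, then all nodes between them contain their intersection, so they are the ends of a unique $t$-path. Conversely, the ends of every $t$-path span such a set.

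\subsubsection{The overlap}
W.o.p.\ $q\cdot\ov=\tO(1/n)$, and the $k$-sets with at least $j+2$ vertices in $A$ account for only $\tO(n^{-2})$ of it. So, up to an error $\tO(n^{-2})$ in $q\EE\,\ov$, we may assume that $A$ has defect $0$ and count only $k$-sets with exactly $j+1$ vertices in $A$. A $(j+1)$-set with $i\ge2$ sites of $A$ then contributes $(1+o(1))(i-1)\mu/n$. By the last paragraph and~\eqref{eq:copies},
\begin{equation}\label{eq:ov}
\frac{n\,cq\,\EE\,\ov}\chi\longrightarrow c\mu\Bigl(\frac jc\binom k{j+1}+\frac j2\sum_{t\ge2}(ct+1)\mu^t\Bigr).
\end{equation}

\subsubsection{The surplus}
The surplus vanishes when the defect is $0$, and defects above $1$ contribute $\tO(n^{-2})$ to its mean. If $A$ has defect $1$, then exactly one edge in its construction meets the earlier vertices in a $(j+1)$-set, and the part built before it has defect $0$. All other edges create no cycle in the incidence graph.

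This $(j+1)$-set contains $1$, $2$ or $j+1$ earlier sites, and the surplus is $0$, $1$ or $j$ respectively. In the first case $A$ contains no $t$-cycle and no double edge. In the second it contains exactly one $t$-cycle (over all $t$) and no double edge. In the third it contains exactly one double edge and no $t$-cycle. So~\eqref{eq:copies} gives
\begin{equation}\label{eq:sur}
\frac{n\,\EE\,\sur}\chi\longrightarrow\frac{jc}2\sum_{t\ge3}\mu^t+\mathbf 1_{\{d\ge2\}}\frac{j(2c+1-j)\mu^2}{2(j+1)}.
\end{equation}
Substituting~\eqref{eq:ov} and~\eqref{eq:sur} into~\eqref{eq:loss} proves~\eqref{eq:a1}.\qed

\section{Concluding remarks}

In~\cite{CKP} the condition $\eps\gg n^{\zeta-1}$ of Theorem~\ref{thm:CKP} is attributed to the method of proof. Our results show that, as long as $\eps$ is measured from $p_{k,j}$, only the factor $n^\zeta$ can be removed.

The coefficients $a_2,\dots,a_m$, which matter for $j\ge6$, are obtained as limits of finite sums, and we have not found closed forms for them. Formula~\eqref{eq:a1} shows that $a_1$ is rational, and it is natural to ask whether they all are. Similarly, our central limit theorem is centred at the median, which we have determined only up to a factor $1+o(1)$.

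For graphs, the largest subcritical component is known up to fluctuations of order $\eps^{-2}$. We have determined only the leading term, and it would be interesting to reach this precision in the whole range of Theorem~\ref{thm:main}(i).

\end{document}
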